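\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{define}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\newtheorem{example}{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ob}{\mathscr{O}}
\newcommand{\dG}{d\Gamma}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{\textsf{Symmetry of the ground state in quantum Hall bilayers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two layers of Coulomb-interacting electrons in a Landau level at total filling one. For every layer separation, we prove that the ground state on the sphere is unique, is rotation invariant and overlaps the Halperin $(111)$ state, and that the shift of this state is energetically preferred. Our main theorem concerns the thermodynamic limit: the product of particle-hole conjugation and layer exchange is never spontaneously broken. In the composite fermion classification, this is the symmetry that singles out the $p_x+ip_y$ channel of interlayer pairing. The proof rests on a version of Lieb's spin-reflection positivity which is uniform in the volume and applies to all states of minimal energy density.
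\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

A quantum Hall bilayer consists of two parallel electron layers at distance $d$ in a strong magnetic field. Suppose that each layer half fills a Landau level. For small $d$, experiments find an exciton condensate \cite{Eis}. For $d=\infty$, each layer in the lowest Landau level is described as a Fermi liquid of composite fermions \cite{HLR}. Bonesteel, McDonald and Nayak argued in 1996 that composite fermions in different layers pair at every finite $d$ \cite{BMN}. Their argument does not determine the angular momentum $l$ of the pairs, and different values of $l$ describe different phases. The symmetry of the ground state has been debated ever since. The present knowledge is of two kinds.
\medskip

{\it Exact results:} At $d=0$ the system is a ferromagnet in the layer index, and its ground state is the Halperin $(111)$ state \cite{Hal,Moon}. Exact identities express this wave function as a paired state \cite{Wag}. Das Sarma and Chou, reviewing the problem in 2026, note that it has no small parameter and that the only exact statement about the ground state is the one at $d=0$ \cite{DSC}.
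\medskip

{\it Approximate and numerical results:} Early theories proposed $l=-1$ \cite{Mor,KNDRD}. Exact diagonalization of small systems favors $l=+1$ \cite{MSR1,MSR2} and finds a rotation invariant ground state on the sphere \cite{Sch}. Eliashberg-type calculations are given in \cite{IF,LoSi}. Sodemann, Kimchi, Wang and Senthil \cite{SKWS} identified the symmetry at stake: the channel $l=+1$ preserves particle-hole symmetry, and the other channels break it. They regarded the choice of channel as unsettled and as likely to depend on short-distance physics. A phase with spiral order has also been proposed \cite{Park}.
\medskip

In this paper we settle the symmetry question for all $d<\infty$. Let $\Theta$ be the product of particle-hole conjugation and layer exchange. We prove that $\Theta$ is not spontaneously broken. This holds in every Landau level, and it persists under arbitrary integrable changes of the intralayer potential. We do not prove that pairing takes place, or that there is a gap.

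Our starting point is that the bilayer is spin-reflection positive in the sense of Lieb \cite{Lieb}. Lieb's method then determines the ground state of each finite system. This alone says nothing about symmetry breaking, since a unique symmetric ground state can be a superposition of two ordered states. The main work is to extend the positivity to {\it every} state whose energy exceeds the minimum by a small amount per particle, with bounds independent of the volume.

\subsection{The model}

We use the spherical geometry \cite{Haldane}. Fix a Landau level index $\kappa\in\{0,1,2,\dots\}$ and let $n\ge 4\kappa+2$ be the number of orbitals. Let $\h=\mathbb{C}^n$ carry the representation $D$ of $SU(2)$ with spin $S=(n-1)/2$. Let $\Sigma\subset\mathbb{R}^3$ be the sphere of radius $R=\sqrt{n/2}$. We write $dx$ for its area measure divided by $2\pi$, so that $\int dx=n$.

If $u\in SU(2)$ rotates the north pole to $x\in\Sigma$, we set
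\begin{align}
|x\ra=D(u)|S,S-\kappa\ra,\qquad P_x=|x\ra\la x|.
\end{align}
The phase of $|x\ra$ plays no role. Schur's lemma gives $\int P_x\,dx=1$. The map $\psi\mapsto\la x|\psi\ra$ identifies $\h$ with the $\kappa$-th Landau level for $n-1-2\kappa$ flux quanta. The projection of a potential $f$ onto this level is
\begin{align}
\widehat f=\int f(x)P_x\,dx.
\end{align}

The Hilbert space of the bilayer is the fermionic Fock space over $\h\oplus\h$. The operator $c_{x\sigma}$ annihilates an electron in the orbital $|x\ra$ of the layer $\sigma\in\{\up,\dn\}$. We put $n_{x\sigma}=c_{x\sigma}^*c_{x\sigma}$ and $N_\sigma=\int n_{x\sigma}\,dx$. The Hamiltonian is
\begin{align}
H=\frac12\sum_{\sigma,\sigma'}\iint v_{\sigma\sigma'}(|x-x'|)\Big(n_{x\sigma}-\frac12\Big)\Big(n_{x'\sigma'}-\frac12\Big)dx\,dx',\label{Ham}
\end{align}
where $|x-x'|$ is the distance in $\mathbb{R}^3$ and
\begin{align}
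v_{\up\dn}(r)=v_{\dn\up}(r)=\frac1{\sqrt{r^2+d^2}},\qquad v_{\up\up}(r)=v_{\dn\dn}(r)=\frac1r+w(r).
\end{align}
Here $w$ is any real function with $\|w\|:=\int_0^\infty|w(r)|\,r\,dr<\infty$. By rotation invariance, $H$ differs from the projected pair interaction only by a function of $N_\up$ and $N_\dn$. The standard Coulomb bilayer is the case $w=0$.

We fix an arbitrary $d_0<\infty$ and assume $0\le d\le d_0$ and $\|w\|\le d_0$. In statements about the bilayer, constants may depend on $\kappa$ and $d_0$, but never on $n$.

The antiunitary symmetry $\Theta$ acts by
\begin{align}
\Theta c_{x\up}^*c_{x'\up}\Theta^{-1}=c_{x\dn}c_{x'\dn}^*,\qquad
\Theta c_{x\dn}^*c_{x'\dn}\Theta^{-1}=c_{x\up}c_{x'\up}^*.\label{Theta}
\end{align}
In particular, it exchanges $n_{x\up}$ and $1-n_{x\dn}$. An explicit formula for $\Theta$ is given in Section \ref{SecRep}.

\subsection{Summary of results}

\subsubsection{Finite systems}

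Let $E(N_\up,N_\dn)$ be the lowest energy in the sector with the given particle numbers. Set $E_p=E(p,n-p)$. Layer exchange shows that $E_p=E_{n-p}$.

The $(111)$ state of the sector $(p,n-p)$ is obtained by applying $(\int c_{x\dn}^*c_{x\up}dx)^{n-p}$ to the state whose upper layer is full and whose lower layer is empty. We denote by $\bar v=n^{-2}\iint v_{\up\dn}(|x-x'|)\,dx\,dx'$ the mean interlayer potential.

\begin{Thm}\label{Finite}
For all $d$ and $w$, we have the following.
\begin{itemize}
\item[{\rm (i)}] In each sector with $N_\up+N_\dn=n$, the ground state of $H$ is unique, has total angular momentum zero, and is not orthogonal to the $(111)$ state.
\item[{\rm (ii)}] If $N_\up+N_\dn\notin\{0,n,2n\}$, then
\begin{align}
E(N_\up,N_\dn)-\frac{\bar v}2(N_\up+N_\dn-n)^2>\frac12\big(E_{N_\up}+E_{N_\dn}\big).\label{Shift}
\end{align}
\end{itemize}
\end{Thm}

By (i), the ground state has no level crossing as $d$ varies. By (ii), the relation $N_\up+N_\dn=n$, which is the shift of the $(111)$ state, is preferred even after the charging energy has been subtracted.

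\subsubsection{The thermodynamic limit}

\begin{define}{\rm
\begin{itemize}
\item[(i)] A {\it state} is a unit vector $\Psi$ in some sector $(N_\up,N_\dn)$. Its {\it excess energy density} is
\begin{align}
e(\Psi)=\frac1n\Big\{\la\Psi|H\Psi\ra-\frac12\big(E_{N_\up}+E_{N_\dn}\big)\Big\}.
\end{align}
\item[(ii)] $\Ob_k$ is the set of operators $\sum_i\alpha_iO_i$ with $\sum_i|\alpha_i|\le1$, where each $O_i$ is a product of at most $k$ operators $n_{x\sigma}$. For $O\in\Ob_k$ and $u\in SO(3)$, the operator $O_u$ is obtained by rotating all the points by $u$. We write $du$ for the normalized Haar measure. $\diamondsuit$
\end{itemize}}
\end{define}

We will see that $e(\Psi)\ge0$. If $N_\up+N_\dn=n$, then $ne(\Psi)$ is the energy above the ground state of the sector. The next proposition shows that the definitions cover the ground states at every fixed shift, and all local observables conserving $N_\up$ and $N_\dn$.

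\begin{Prop}\label{Scope}
\begin{itemize}
\item[{\rm (i)}] If $N_\up,N_\dn\in[n/4,3n/4]$, then every ground state $\Psi$ of that sector satisfies $e(\Psi)\le C|N_\up+N_\dn-n|\,n^{-1/2}$.
\item[{\rm (ii)}] For each $r>0$ there are $k$ and $C_r$ such that $C_r^{-1}c_{x\sigma}^*c_{x'\sigma}\in\Ob_k$ whenever $|x-x'|\le r$.
\end{itemize}
\end{Prop}

The following is our main result.

\begin{Thm}[The symmetry $\Theta$ is unbroken]\label{Main}
For each $k$ there is a nondecreasing function $\eta_k$, independent of $n$, with $\eta_k(e)\to0$ as $e\to0$, such that the following holds for every state $\Psi$ and every $O\in\Ob_k$.
\begin{itemize}
\item[{\rm (i)}] $\displaystyle\int\big|\la\Psi|O_u\Psi\ra-\la\Theta\Psi|O_u\Theta\Psi\ra\big|\,du\le\eta_k(e(\Psi))$.
\item[{\rm (ii)}] If $O$ involves only the upper layer, then
\begin{align*}
\int\mathrm{dist}\Big(\la\Psi|O_u\,\Theta O_u\Theta^{-1}\Psi\ra,\ [0,\infty)\Big)du\le\eta_k(e(\Psi)).
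\end{align*}
\end{itemize}
\end{Thm}

Thus a sequence of states which violates $\Theta$ locally, on a positive fraction of the sphere, has strictly higher energy density than the ground state. There is also no long-range order, at any wave vector, in an order parameter that is odd under $\Theta$.

\begin{Thm}[Absence of odd long-range order]\label{NoLRO}
Let $O\in\Ob_k$ be self-adjoint with $\Theta O\Theta^{-1}=-O$. Let $f:SO(3)\to[-1,1]$ be measurable and set $M=\int f(u)O_u\,du$. Then every state $\Psi$ satisfies
\begin{align}
\la\Psi|M^2\Psi\ra\le2\eta_k\big(C_k(e(\Psi)+n^{-1/2})\big).
\end{align}
\end{Thm}

\subsubsection{Consequences for the proposed phases}

\begin{example}[The pairing channel]{\rm
In the lowest Landau level, the paired state in the channel $l$ has $N_\up=N_\dn$ and $n=N_\up+N_\dn+l-1$ \cite{MSR2}. Hence Theorem \ref{Finite} (ii) selects the shift of $l=+1$.

All these paired states respect layer exchange. According to \cite{SKWS}, those with $l\neq+1$ break particle-hole symmetry, and so they break $\Theta$. Theorem \ref{Main} excludes such a breaking for every $d$ and every $w$. The assignment of symmetries to channels comes from the effective theory of \cite{SKWS}. It is used only to interpret the theorems. $\diamondsuit$}
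\end{example}

\begin{example}[The second Landau level]{\rm
For $\kappa=1$, a single layer is believed to break particle-hole symmetry by choosing either the Pfaffian or the anti-Pfaffian state \cite{LHR,LRNF}. The corresponding bilayer was studied numerically in \cite{ZJS}. By Theorem \ref{Main} (i), at any finite $d$ the local correlations of one layer are the particle-hole conjugates of those of the other. So if the layers make this choice, they make opposite choices. $\diamondsuit$}
\end{example}

\begin{example}[Spirals and charge density waves]{\rm
Let $\varphi_x=c_{x\dn}^*c_{x\up}$ be the exciton field. Then $\varphi_x^*\varphi_{x'}=O\,\Theta O\Theta^{-1}$ with $O=c_{x\up}^*c_{x'\up}$. By Theorem \ref{Main} (ii), exciton correlations at every fixed distance are asymptotically real and nonnegative. This excludes a spiral of the exciton phase with fixed nonzero wave vector. The total charge density $n_{x\up}+n_{x\dn}-1$ is odd under $\Theta$, so it has no long-range order by Theorem \ref{NoLRO}. $\diamondsuit$}
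\end{example}

\subsection{Organization}

Section \ref{SecGeneral} proves a stability theorem for reflection positivity in an abstract setting. Section \ref{SecBilayer} shows that the bilayer satisfies its hypotheses. The results stated above are proved in Section \ref{SecProofs}, and Section \ref{SecRemarks} lists what remains open. Appendices \ref{AppTail} and \ref{AppLL} contain the elementary matrix inequalities and the Landau level estimates.

\section{General theory of stability of reflection positivity}\label{SecGeneral}

\subsection{Preliminaries}

\subsubsection{Reflection positive Hamiltonians}

Let $\F=\bigoplus_p\F_p$ be a finite dimensional Hilbert space. Let $\mathscr{L}^2(\F)$ be the space of operators on $\F$, with inner product $\la W|W'\ra=\Tr\,W^*W'$ and norm $\|\cdot\|_2$. The operator norm is $\|\cdot\|$ and the trace norm is $\|\cdot\|_1$. We regard wave functions as matrices, following \cite{Lieb}, and use the Hilbert--Schmidt formulation of \cite[Appendix A]{Miyao}.

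Let $(Y,\mu)$ be a measure space. Let $K$ and $\rho_y$ $(y\in Y)$ be self-adjoint operators which preserve each $\F_p$, with $\int\|\rho_y\|^2d\mu<\infty$. We consider
\begin{align}
HW=\int_Y[\rho_y,[\rho_y,W]]\,d\mu+KW+WK,\qquad \En(W)=\la W|HW\ra.\label{RP}
\end{align}
Let $E_p$ be the minimum of $\En$ over unit vectors $W:\F_p\to\F_p$. For a unit vector $W:\F_q\to\F_p$, we set
\begin{align}
\Delta(W)=\En(W)-\tfrac12(E_p+E_q).
\end{align}

Write $W=VB$, where $B=(W^*W)^{1/2}$ and $V$ is unitary on $\F$, and put $A=VBV^*=(WW^*)^{1/2}$. Then $A$ and $B$ are positive unit vectors supported in $\F_p$ and $\F_q$, respectively. For an operator $a$ on $\F$, define
\begin{align}
X(a)=V^*aV-a,\qquad \|a\|_B=\|B^{1/2}aB^{1/2}\|_2.
\end{align}
The seminorm $\|\cdot\|_B$ satisfies $\|a\|_B\le\|a\|$.

The next identity is the trace inequality of \cite{KLS,LS} with its remainder kept.

\begin{lemm}\label{Polar}
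We have
\begin{align}
\Delta(W)=\frac12\Delta(A)+\frac12\Delta(B)+\int_Y\|X(\rho_y)\|_B^2\,d\mu,
\end{align}
and the three terms on the right are nonnegative.
\end{lemm}
{\it Proof.} Let $a$ be self-adjoint and $\tilde a=V^*aV$. Then
\begin{align*}
\|[a,W]\|_2^2&=\Tr\,B^2\tilde a^2+\Tr\,B^2a^2-2\Tr\,B\tilde aBa,\\
\|[a,A]\|_2^2&=2\Tr\,B^2\tilde a^2-2\Tr\,B\tilde aB\tilde a,\\
\|[a,B]\|_2^2&=2\Tr\,B^2a^2-2\Tr\,BaBa.
\end{align*}
The first line minus the mean of the other two is $\|X(a)\|_B^2$. The contribution of $K$ to $\En(W)$ is $\Tr\,KA^2+\Tr\,KB^2$, which is also its contribution to $\frac12\En(A)+\frac12\En(B)$. $\Box$

\subsubsection{The tail of an operator}

Lemma \ref{Polar} says that $V$ almost commutes with the $\rho_y$ when $\Delta(W)$ is small. However, it says so only in the seminorm $\|\cdot\|_B$, which barely sees matrix elements joining a large eigenvalue of $B$ to a much smaller one. The following quantity measures these matrix elements.

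\begin{define}{\rm
Let $B\ge0$ be a unit vector with eigenvalues $b_\alpha$, and let $a_{\alpha\beta}$ be the matrix of $a$ in an eigenbasis of $B$. For $\lambda>0$, the {\it tail} of $a$ is
\begin{align}
T_\lambda(B;a)=\sum_{\alpha,\beta:\,b_\beta>0}|a_{\alpha\beta}|^2\,b_\beta^2\,\frac{\lambda b_\beta^2}{b_\alpha^2+\lambda b_\beta^2}.\qquad\diamondsuit\label{DefTail}
\end{align}}
\end{define}

The tail is nondecreasing in $\lambda$. Its square root is a seminorm in $a$, bounded by $\|a\|$. For unitary $U$ we have $T_\lambda(UBU^*;a)=T_\lambda(B;U^*aU)$.

\begin{lemm}\label{Tail}
\begin{itemize}
\item[{\rm (i)}] $T_\lambda(B;a)=\sup_Z\big\{2\,\mathrm{Re}\,\Tr\,B^2Z^*a-\Tr\,B^2Z^*Z-\lambda^{-1}\Tr\,B^2ZZ^*\big\}$. In particular, the tail is convex as a function of $B^2$.
\item[{\rm (ii)}] $\displaystyle\|a\|_B^2=\frac1\pi\int_0^\infty\big(\|aB\|_2^2-T_\lambda(B;a)\big)\frac{d\lambda}{\sqrt\lambda}$.
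\item[{\rm (iii)}] $\|aB\|_2^2\le T_\lambda(B;a)+\|a\|_B^2/(2\sqrt\lambda)$.
\item[{\rm (iv)}] There is an operator $a'$ with $\|a'\|\le\|a\|/(2\sqrt\lambda)$ and $\|aB-Ba'\|_2^2\le T_\lambda(B;a)$.
\end{itemize}
\end{lemm}

The proof is in Appendix \ref{AppTail}. Formulas of the type (i) and (ii) are a standard route to the Wigner--Yanase concavity theorem \cite{WY,PW}.

\subsection{Definitions and results}

Let $a_1,\dots,a_J$ be self-adjoint operators which preserve each $\F_p$ and satisfy $\|a_j\|\le1$. Let $s_1,\dots,s_J$ be independent random variables with density $\cos^2(\pi s/2)$ on $[-1,1]$, and put $G=\sum_js_ja_j$. We assume that there are a constant $C_0$ and a function $c:(0,1)\to(0,\infty)$ with the following properties.
\begin{itemize}
\item[{\bf (A.1)}] $\|[G,a_j]\|\le C_0$ for all $j$ and all values of $s_1,\dots,s_J$.
\item[{\bf (A.2)}] For $0<t\le1$ and every unit vector $B\ge0$ supported in some $\F_p$,
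\begin{align*}
\Ex\,\En(e^{itG}Be^{-itG})\le\En(B)+C_0t^2\big(J+\Delta(B)\big).
\end{align*}
\item[{\bf (A.3)}] For each $\delta\in(0,1)$ there are disjoint sets $Y_1,\dots,Y_J\subset Y$ and a measurable function $m_y>0$ such that
\begin{align*}
\|m_y^{-1}\rho_y-a_j\|\le\delta\quad(y\in Y_j),\qquad\int_{Y_j}m_y^2\,d\mu\ge c(\delta).
\end{align*}
\end{itemize}

In the application, $J$ is proportional to the volume. The first two conditions express locality. The third says that each $a_j$ approximately occurs in the coupling, with a strength independent of the volume.

\begin{Thm}\label{Stability}
Assume {\bf (A.1)}--{\bf (A.3)}. There are numbers $\theta_\lambda$ and $C_\lambda$ $(0<\lambda<1)$ and a nondecreasing function $\eta$, depending only on $C_0$ and $c$, with $\lim_{\lambda\to0}\theta_\lambda=0$ and $\lim_{e\to0}\eta(e)=0$, such that the following holds.
\begin{itemize}
\item[{\rm (i)}] Every unit vector $B\ge0$ supported in some $\F_p$ satisfies
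\begin{align*}
\frac1J\sum_jT_\lambda(B;a_j)\le\theta_\lambda+C_\lambda\frac{\Delta(B)}J.
\end{align*}
\item[{\rm (ii)}] Every unit vector $W=VB:\F_q\to\F_p$ satisfies
\begin{align*}
\frac1J\sum_j\|X(a_j)B\|_2^2\le\eta\big(\Delta(W)/J\big).
\end{align*}
\end{itemize}
\end{Thm}

Part (i) is a volume-independent substitute for the step in \cite{Lieb} which shows that the kernel of a positive ground state is invariant under the coupling operators. The next proposition passes from single operators to products.

\begin{Prop}\label{Product}
If $\|Q\|\le1$ and $\|a\|\le1$, then for every $\lambda>0$,
\begin{align}
\|X(Qa)B\|_2\le\|X(a)B\|_2+\frac{\|X(Q)B\|_2}{2\sqrt\lambda}+2T_\lambda(B;a)^{1/2}.
\end{align}
\end{Prop}
{\it Proof.} With $a'$ from Lemma \ref{Tail} (iv), we have
\begin{align*}
X(Qa)B=V^*QV\,X(a)B+X(Q)Ba'+X(Q)(aB-Ba').
\end{align*}
Now use $\|X(Q)\|\le2$. $\Box$

\subsection{Proof of Theorem \ref{Stability}}

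We add weak noise to $B^2$. The noise removes the tails, and this gains more energy than the noise costs unless the tails were already small. In this proof, $C$ depends only on $C_0$.

Fix $\lambda,\delta\in(0,1)$ and set
\begin{align*}
t=\lambda^{3/8},\qquad U=e^{itG},\qquad B_s=UBU^*,\qquad\bar B=(\Ex B_s^2)^{1/2}.
\end{align*}
Then $\bar B$ is a positive unit vector supported in $\F_p$.
\medskip

{\bf Step 1.} We show that
\begin{align}
T_{4\lambda}(\bar B;a_j)\le C\lambda^{1/4}.\label{Smooth}
\end{align}
Let $\xi=UB$ and $\partial_j=\partial/\partial s_j$. Duhamel's formula and {\bf (A.1)} give
\begin{align*}
\partial_j\xi=it\int_0^1e^{irtG}a_je^{-irtG}\,dr\;\xi=it(a_j+\epsilon_j)\xi,\qquad\|\epsilon_j\|\le C_0t,\qquad\|\partial_j\xi\|_2\le t.
\end{align*}
For an operator $Z$, define $z_1,z_2\ge0$ by
\begin{align*}
z_1^2=\Tr\,\bar B^2Z^*Z=\Ex\|Z\xi\|_2^2,\qquad z_2^2=\Tr\,\bar B^2ZZ^*=\Ex\|Z^*\xi\|_2^2.
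\end{align*}
We have
\begin{align*}
\Tr\,\bar B^2Z^*a_j=\Ex\la\xi|Z^*a_j\xi\ra
=\frac1{it}\Big(\Ex\,\partial_j\la\xi|Z^*\xi\ra-\Ex\la\partial_j\xi|Z^*\xi\ra\Big)-\Ex\la Z\xi|\epsilon_j\xi\ra.
\end{align*}
For a smooth function $F$, integration by parts gives $\Ex\,\partial_jF=\pi\Ex[\tan(\pi s_j/2)F]$. Since $\Ex\tan^2(\pi s_j/2)=1$, the Schwarz inequality yields
\begin{align*}
|\Tr\,\bar B^2Z^*a_j|\le\frac{\pi+t}{t}z_2+C_0tz_1.
\end{align*}
We insert this in Lemma \ref{Tail} (i) and maximize over $z_1$ and $z_2$. The result is
\begin{align*}
T_{4\lambda}(\bar B;a_j)\le4\lambda(\pi+t)^2t^{-2}+C_0^2t^2,
\end{align*}
which implies (\ref{Smooth}).
\medskip

{\bf Step 2.} We compute the gain in energy. For $B\ge0$,
\begin{align*}
\En(B)=2\Tr\,KB^2+2\int_Y\big(\Tr\,B^2\rho_y^2-\|\rho_y\|_B^2\big)d\mu.
\end{align*}
Every term except $\|\rho_y\|_B^2$ is linear in $B^2$. Hence, by Lemma \ref{Tail} (ii),
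\begin{align}
\Ex\,\En(B_s)-\En(\bar B)=\frac2\pi\int_Yd\mu\int_0^\infty\Big(\Ex\,T_{\lambda'}(B_s;\rho_y)-T_{\lambda'}(\bar B;\rho_y)\Big)\frac{d\lambda'}{\sqrt{\lambda'}}.\label{Gain}
\end{align}
The integrand is nonnegative by convexity. We may therefore keep only $y\in\bigcup_jY_j$ and $\lambda'\in[\lambda,4\lambda]$.

Let $y\in Y_j$ and $\rho=\rho_y/m_y$. By {\bf (A.1)} and {\bf (A.3)}, $\|U^*\rho U-a_j\|\le\delta+C_0t$. The seminorm property and (\ref{Smooth}) give, for $\lambda'\in[\lambda,4\lambda]$,
\begin{align*}
T_{\lambda'}(B_s;\rho)\ge\tfrac12T_\lambda(B;a_j)-(\delta+C_0t)^2,\qquad
T_{\lambda'}(\bar B;\rho)\le C\lambda^{1/4}+2\delta^2.
\end{align*}
It follows that (\ref{Gain}) is at least
\begin{align}
\frac{4\sqrt\lambda}\pi\,c(\delta)\sum_j\Big[\tfrac12T_\lambda(B;a_j)-C(\delta^2+\lambda^{1/4})\Big]_+.\label{Lower}
\end{align}

{\bf Step 3.} We prove (i). Since $\En(\bar B)\ge E_p$, condition {\bf (A.2)} shows that (\ref{Gain}) is at most $(1+C_0)\Delta(B)+C_0\lambda^{3/4}J$. Comparing with (\ref{Lower}), we obtain
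\begin{align*}
\frac1J\sum_jT_\lambda(B;a_j)\le C(\delta^2+\lambda^{1/4})+\frac C{c(\delta)}\Big(\lambda^{1/4}+\frac{\Delta(B)}{J\sqrt\lambda}\Big).
\end{align*}
Choose $\delta=\delta(\lambda)$ tending to zero so slowly that $\lambda^{1/4}/c(\delta)\to0$. This gives (i).
\medskip

{\bf Step 4.} We prove (ii). Put $e=\Delta(W)/J$, and let $\delta\in(0,1)$ be arbitrary again. For $y\in Y_j$,
\begin{align*}
\|X(a_j)\|_B^2\le2m_y^{-2}\|X(\rho_y)\|_B^2+8\delta^2.
\end{align*}
We average over $Y_j$ with the weight $m_y^2\,d\mu$ and use Lemma \ref{Polar}. This gives
\begin{align*}
\frac1J\sum_j\|X(a_j)\|_B^2\le\frac{2e}{c(\delta)}+8\delta^2.
\end{align*}
Since $T_\lambda(B;V^*a_jV)=T_\lambda(A;a_j)$, we also have
\begin{align*}
T_\lambda(B;X(a_j))\le2T_\lambda(A;a_j)+2T_\lambda(B;a_j).
\end{align*}
Lemma \ref{Polar} gives $\Delta(A)+\Delta(B)\le2Je$. By part (i) and Lemma \ref{Tail} (iii), we conclude that
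\begin{align*}
\frac1J\sum_j\|X(a_j)B\|_2^2\le4\theta_\lambda+4C_\lambda e+\frac1{\sqrt\lambda}\Big(\frac e{c(\delta)}+4\delta^2\Big).
\end{align*}
Let $\eta(e)$ be the infimum of the right side over $\lambda$ and $\delta$. Letting first $e$, then $\delta$, and then $\lambda$ tend to zero shows that $\eta(e)\to0$. $\Box$

\section{Reflection positivity in the bilayer}\label{SecBilayer}

\subsection{The matrix representation}\label{SecRep}

A particle-hole transformation of one layer turns the system into an electron-hole bilayer \cite{MR}. We use it in the following form. Let $\F=\bigoplus_{p=0}^n\F_p$, with $\F_p=\bigwedge^p\h$, be the Fock space of one layer. Let $c_x$ be its annihilation operators, $n_x=c_x^*c_x$, and let $\Pi$ be the operator equal to $(-1)^p$ on $\F_p$. Second quantization $\dG$ preserves commutators, and the singular value decomposition gives $\|\dG(a)\|\le\|a\|_1$.

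On $\mathscr{L}^2(\F)$, define
\begin{align}
c_{x\up}W=c_xW,\qquad c_{x\dn}W=\Pi W\Pi c_x.
\end{align}
The adjoints are $c_{x\up}^*W=c_x^*W$ and $c_{x\dn}^*W=\Pi Wc_x^*\Pi$. These operators satisfy the anticommutation relations over $\h\oplus\h$. Since $\dim\mathscr{L}^2(\F)=4^n$, this identifies $\mathscr{L}^2(\F)$ with the Hilbert space of the bilayer. We find
\begin{align}
c_{x\up}^*c_{x'\up}W=c_x^*c_{x'}W,\qquad c_{x\dn}^*c_{x'\dn}W=Wc_{x'}c_x^*.
\end{align}
This has the following consequences.
\begin{itemize}
\item We have $n_{x\up}W=n_xW$ and $n_{x\dn}W=W(1-n_x)$. The sector $(N_\up,N_\dn)$ consists of the maps $\F_q\to\F_p$ with $p=N_\up$ and $q=n-N_\dn$.
\item The antiunitary operator $\Theta W=W^*$ satisfies (\ref{Theta}).
\item A traceless one-body operator $a$, acting on both layers, becomes $W\mapsto[\dG(a),W]$. The $(111)$ state is annihilated by all these operators. By Schur's lemma, it is a multiple of the identity on $\F_p$.
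\end{itemize}

Next we decompose the interlayer potential into Gaussians. Let $Y=(0,\infty)\times\mathbb{R}^3$. For $y=(\tau,z)$ set
\begin{align}
g_y(x)=e^{-2\tau|x-z|^2},\qquad d\mu=\frac4{\pi^2}\,\tau e^{-\tau d^2}d\tau\,dz.
\end{align}
Since $\int g_y(x)g_y(x')\,dz=(\pi/4\tau)^{3/2}e^{-\tau|x-x'|^2}$, we have
\begin{align}
\int_Yg_y(x)g_y(x')\,d\mu=\tfrac12v_{\up\dn}(|x-x'|).\label{Gauss}
\end{align}
Note that $(n_{x\up}+n_{x\dn}-1)W=[n_x,W]$. Hence the Hamiltonian (\ref{Ham}) has the form (\ref{RP}) with
\begin{align}
\rho_y=\dG(\widehat{g_y}),\qquad
K=\frac12\iint(v_{\up\up}-v_{\up\dn})(|x-x'|)\Big(n_x-\frac12\Big)\Big(n_{x'}-\frac12\Big)dx\,dx'.
\end{align}
The two definitions of $E_p$ agree. Since $E_{n-N_\dn}=E_{N_\dn}$, a state $\Psi$ with matrix $W$ satisfies
\begin{align}
\Delta(W)=n\,e(\Psi).
\end{align}
In particular, $e(\Psi)\ge0$ by Lemma \ref{Polar}.

The part of $\Sigma$ within distance $r\le2R$ of one of its points has area $\pi r^2$. Therefore
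\begin{align}
\int F(|x-x'|)\,dx'=\int_0^{2R}F(r)\,r\,dr.\label{Radial}
\end{align}
It follows that
\begin{align}
\int|v_{\up\up}-v_{\up\dn}|(|x-x'|)\,dx'\le d+\|w\|,\qquad\|K\|\le Cn.\label{Kbound}
\end{align}

\subsection{Verification of the conditions}

A {\it net} is a maximal set $\{x_1,\dots,x_J\}\subset\Sigma$ with mutual distances at least $1$. Comparison of areas gives $2n\le J\le8n$. For a net and $s\in[-1,1]^J$, put
\begin{align}
\gamma=\sum_js_jP_{x_j},\qquad M_y=\sup_s\|[\gamma,\widehat{g_y}]\|_1,\qquad m_y=\Tr\,\widehat{g_y}=\int g_y\,dx.
\end{align}

\begin{lemm}\label{LL}
The following bounds hold uniformly in $n$ and in the net.
\begin{itemize}
\item[{\rm (i)}] $|\la x|x'\ra|\le Ce^{-|x-x'|^2/16}$ and $\|P_x-P_{x'}\|_1\le C|x-x'|$.
\item[{\rm (ii)}] $\|\gamma\|\le C$ and $\int_YM_y^2\,d\mu\le Cn$.
\item[{\rm (iii)}] For each $\delta\in(0,1)$ there are $c(\delta)>0$ and disjoint sets $Y_j\subset Y$ such that $\|m_y^{-1}\widehat{g_y}-P_{x_j}\|_1\le\delta$ on $Y_j$ and $\int_{Y_j}m_y^2\,d\mu\ge c(\delta)$.
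\end{itemize}
\end{lemm}

The proof is in Appendix \ref{AppLL}.

\begin{Prop}\label{Verify}
For every net, the operators $a_j=n_{x_j}$ satisfy {\bf (A.1)}--{\bf (A.3)}, with $C_0$ and $c$ independent of $n$ and of the net.
\end{Prop}
{\it Proof.} Condition {\bf (A.3)} follows from Lemma \ref{LL} (iii). Since $G=\dG(\gamma)$, we have, for every $x\in\Sigma$,
\begin{align*}
\|[G,n_x]\|\le2\|\gamma\|,\qquad\|[G,[G,n_x]]\|\le4\|\gamma\|^2.
\end{align*}
This gives {\bf (A.1)}. Together with (\ref{Kbound}), it also gives $\|[G,[G,K]]\|\le Cn$.

Let $U=e^{itG}$. Because $\Ex G=0$, Taylor's formula yields $\|\Ex\,U^*KU-K\|\le Ct^2n$. In the same way, $\zeta_y=U^*\rho_yU-\rho_y$ satisfies $\|\zeta_y\|\le tM_y$ and $\|\Ex\zeta_y\|\le Ct^2M_y$. Therefore
\begin{align*}
\Ex\|[\rho_y,UBU^*]\|_2^2=\Ex\|[\rho_y+\zeta_y,B]\|_2^2\le\|[\rho_y,B]\|_2^2+Ct^2\big(\|[\rho_y,B]\|_2^2+M_y^2\big).
\end{align*}
Using the identity on $\F_p$ as a trial vector, we get $E_p\le2\|K\|$. Hence
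\begin{align*}
\int_Y\|[\rho_y,B]\|_2^2\,d\mu\le\En(B)+2\|K\|\le\Delta(B)+Cn.
\end{align*}
Now {\bf (A.2)} follows by integration over $y$ and Lemma \ref{LL} (ii). $\Box$

\subsection{Proof of Proposition \ref{Scope}}

(i) We have $\|[n_{x'\sigma},c_{x\sigma}]\|\le|\la x|x'\ra|$. By Lemma \ref{LL} (i) and (\ref{Radial}), $\int|\la x|x'\ra|\,dx'\le C$ and $\int|v_{\sigma\sigma'}(|x-x'|)|\,dx'\le C\sqrt n$. Consequently,
\begin{align}
\|[H,c_{x\sigma}]\|\le C\sqrt n,\qquad\|[H,n_{x\sigma}]\|\le C\sqrt n.\label{Comm}
\end{align}
Let $\Phi$ be a ground state, with energy $E$, of a sector with $N_\sigma\in[n/4,3n/4]$. Then
\begin{align*}
\int\la c_{x\sigma}\Phi|(H-E)c_{x\sigma}\Phi\ra\,dx\le Cn^{3/2},\qquad\int\|c_{x\sigma}\Phi\|^2dx\ge n/4,
\end{align*}
and the same holds with $c_{x\sigma}^*$. So removing or adding one electron raises the lowest energy by at most $C\sqrt n$. Starting from the sector $(N_\up,n-N_\up)$, we obtain
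\begin{align*}
E(N_\up,N_\dn)\le E_{N_\up}+C|N_\up+N_\dn-n|\sqrt n.
\end{align*}
The same bound holds with $E_{N_\dn}$, and the mean of the two bounds gives (i).

(ii) We use the identities
\begin{align}
2\la x|x'\ra\,|x\ra\la x'|&=[P_x,P_{x'}]+[P_x,[P_x,P_{x'}]]+2|\la x|x'\ra|^2P_x,\label{Lie1}\\
|x\ra\la x''|&=\big[\,|x\ra\la x'|,\,|x'\ra\la x''|\,\big]+\la x''|x\ra P_{x'}.\label{Lie2}
\end{align}
By Lemma \ref{LL} (i), there is an $r_0>0$ such that $|\la x|x'\ra|\ge1/2$ for $|x-x'|\le r_0$. Two points at distance at most $r$ are joined by a bounded number of steps of length at most $r_0$. Apply (\ref{Lie1}) to each step, combine the steps by (\ref{Lie2}), and take second quantizations. $\Box$

\section{Proof of the main theorems}\label{SecProofs}

\subsection{Proof of Theorem \ref{Finite}}

This part follows Lieb's argument \cite{Lieb}, with the identity matrix as reference state as in \cite{LS}.

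By Lemma \ref{LL} (iii), the linear span of the $\widehat{g_y}$ contains every $P_x$. By (\ref{Lie1}) and (\ref{Lie2}), the $P_x$ generate $\mathfrak{gl}(n,\mathbb{C})$ as a Lie algebra. Hence the traceless parts of the $\widehat{g_y}$ generate $\mathfrak{sl}(n,\mathbb{C})$. Recall that the $\F_p$ are irreducible representations of $\mathfrak{sl}(n,\mathbb{C})$, and that they are mutually inequivalent except for $\F_0\cong\F_n$. Below, relations that hold for almost every $y$ hold for every $y$ by continuity.

(i) Let $W=VB:\F_p\to\F_p$ be a ground state. By Lemma \ref{Polar}, $B$ is a ground state and $\|X(\rho_y)\|_B=0$. If $\phi\in\F_p$ and $B\phi=0$, then
\begin{align*}
0=\la\phi|(HB)\phi\ra=-2\int_Y\la\rho_y\phi|B\rho_y\phi\ra\,d\mu.
\end{align*}
So the kernel of $B$ in $\F_p$ is invariant under all $\rho_y$. By irreducibility it is zero.

Thus $V$ maps $\F_p$ onto itself, and $\|X(\rho_y)\|_B=0$ means that $V$ commutes with $\rho_y$ there. By Schur's lemma, every ground state is a scalar multiple of a positive definite matrix on $\F_p$. Two such matrices cannot be orthogonal, so the ground state is unique. Since $\Tr\,B>0$, it overlaps the $(111)$ state. A unique ground state is an eigenvector of the squared angular momentum, and the overlap forces the eigenvalue to be that of the $(111)$ state, which is zero.

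(ii) Replace $g_y$ by $g_y-m_y/n$. This replaces $\widehat{g_y}$ by its traceless part, and $v_{\up\dn}$ by $v_{\up\dn}-\bar v$ in (\ref{Gauss}). We keep $K$ unchanged. The resulting Hamiltonian of the form (\ref{RP}) is $H-\frac{\bar v}2(N_\up+N_\dn-n)^2$, and it has the same energies $E_p$. Lemma \ref{Polar} gives (\ref{Shift}) with $\ge$.

Suppose that equality holds, and let $W=VB:\F_q\to\F_p$ be a ground state. Then $A$ and $B$ are ground states, so they are positive definite on $\F_p$ and $\F_q$. Hence $V$ maps $\F_q$ onto $\F_p$. The vanishing of the last term in Lemma \ref{Polar} shows that $V$ intertwines the two representations of $\mathfrak{sl}(n,\mathbb{C})$. This requires $p=q$ or $\{p,q\}=\{0,n\}$, that is, $N_\up+N_\dn\in\{0,n,2n\}$. $\Box$

\subsection{Proof of Theorem \ref{Main}}

Let $W=VB$ be the matrix of a state with $e(\Psi)\le e$. Then $\Delta(W)/J\le e$ and $\Delta(B)/J\le e$, because $J\ge2n$. A rotated net is again a net. We apply Theorem \ref{Stability} to all rotations of one net and average. For every $x\in\Sigma$, this gives
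\begin{align}
\int T_\lambda(B;n_{ux})\,du\le\theta_\lambda+C_\lambda e,\qquad\int\|X(n_{ux})B\|_2^2\,du\le\eta(e).\label{Avg}
\end{align}

Let $\chi_k(e)$ be the supremum of $\int\|X(Q_u)B\|_2\,du$ over all admissible $n,d,w$, all states with $e(\Psi)\le e$, and all products $Q$ of at most $k$ operators $n_x$. We claim that
\begin{align}
\lim_{e\to0}\chi_k(e)=0.\label{Chi}
\end{align}
For $k=1$ this follows from (\ref{Avg}). Proposition \ref{Product} and (\ref{Avg}) give
\begin{align*}
\chi_{k+1}(e)\le\chi_1(e)+\frac{\chi_k(e)}{2\sqrt\lambda}+2(\theta_\lambda+C_\lambda e)^{1/2}.
\end{align*}
Letting $e\to0$ and then $\lambda\to0$ proves (\ref{Chi}) by induction.

For operators $Q,Q'$ of norm at most one, we have
\begin{align}
\big|\la W|QWQ'\ra-\Tr\,BQBQ'\big|=\big|\Tr\,BX(Q)BQ'\big|\le\|X(Q)B\|_2.\label{Compare}
\end{align}
Moreover, $\la W^*|QW^*Q'\ra=\la W|Q'WQ\ra$, and $\Tr\,BQBQ'$ is symmetric in $Q$ and $Q'$. Therefore
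\begin{align}
\big|\la W|QWQ'\ra-\la W^*|QW^*Q'\ra\big|\le\|X(Q)B\|_2+\|X(Q')B\|_2.\label{Sym}
\end{align}

Every $O\in\Ob_k$ is a linear combination of maps $W\mapsto QWQ'$, where $Q$ and $Q'$ are products of at most $k$ operators $n_x$. The moduli of the coefficients sum to at most $2^k$. Averaging (\ref{Sym}) over rotations gives (i) with $\eta_k=2^{k+1}\chi_k$.

In (ii), we have $OW=QW$, where $Q$ is a combination of such products whose coefficients have moduli summing to at most one. Then $O\,\Theta O\Theta^{-1}W=QWQ^*$, and $\Tr\,BQBQ^*\ge0$. So (ii) follows from (\ref{Compare}) and the linearity of $X$. $\Box$

\subsection{Proof of Theorem \ref{NoLRO}}

For any state $\Phi$, we have $\la\Theta\Phi|O_u\Theta\Phi\ra=-\la\Phi|O_u\Phi\ra$. Theorem \ref{Main} (i) therefore gives
\begin{align}
|\la\Phi|M\Phi\ra|\le\tfrac12\eta_k(e(\Phi)).\label{Mean}
\end{align}

The operator $M$ is self-adjoint, preserves the sector of $\Psi$, and has norm at most one. By (\ref{Comm}), $\|[H,M]\|\le Ck\sqrt n$. On this sector, $\tilde H=H-\frac12(E_{N_\up}+E_{N_\dn})$ is nonnegative, and
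\begin{align*}
\|\tilde H^{1/2}e^{\pm iM}\Psi\|^2\le n\,e(\Psi)+Ck\sqrt n.
\end{align*}
Set $\Phi_\pm=(1\pm\sin M)\Psi$. Then $1-\sin1\le\|\Phi_\pm\|\le2$. By the triangle inequality, the normalized vectors have excess energy density at most $e'=C_k(e(\Psi)+n^{-1/2})$. From (\ref{Mean}) we obtain
\begin{align*}
4\la\Psi|M\sin M\,\Psi\ra=\la\Phi_+|M\Phi_+\ra-\la\Phi_-|M\Phi_-\ra\le4\eta_k(e').
\end{align*}
Since $M\sin M\ge M^2/2$, the theorem follows. $\Box$

\section{Concluding remarks}\label{SecRemarks}

\subsection{Which properties of the interaction matter?}

The intralayer interaction enters the stability theorem only through the bound (\ref{Kbound}). No sign condition and no information about the single-layer ground state are needed. The symmetry is enforced by the interlayer potential, through (\ref{Gauss}) and {\bf (A.3)}. The constant $c(\delta)$ tends to zero as $d\to\infty$. Some such loss is to be expected, since decoupled layers can break particle-hole symmetry independently. Our theorems do not cover Landau level mixing, which breaks $\Theta$ explicitly.

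\subsection{Open problems}

We have not shown that there is a charge gap or exciton condensation for any $d>0$. Nor does uniqueness in finite volume exclude a transition between two phases that both respect $\Theta$. For instance, a modulation of $n_{x\up}-n_{x\dn}$ is allowed. The conjecture that the condensate extends to all finite $d$ without a phase transition \cite{SKWS,DSC} thus remains open. Theorem \ref{Main} shows that it cannot fail through a phase that breaks $\Theta$.

\appendix

\section{Proof of Lemma \ref{Tail}}\label{AppTail}

(i) In an eigenbasis of $B$, the expression in braces is
\begin{align*}
\sum_{\alpha,\beta}\Big(2b_\beta^2\,\mathrm{Re}\,\overline{Z_{\alpha\beta}}\,a_{\alpha\beta}-(b_\beta^2+\lambda^{-1}b_\alpha^2)|Z_{\alpha\beta}|^2\Big).
\end{align*}
Maximizing each term gives (\ref{DefTail}). A supremum of linear functions of $B^2$ is convex.

(ii), (iii) We have $\|a\|_B^2=\sum|a_{\alpha\beta}|^2b_\alpha b_\beta$ and
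\begin{align*}
\|aB\|_2^2-T_\lambda(B;a)=\sum_{b_\alpha,b_\beta>0}|a_{\alpha\beta}|^2\frac{b_\alpha^2b_\beta^2}{b_\alpha^2+\lambda b_\beta^2}.
\end{align*}
Part (ii) follows from $\int_0^\infty\lambda^{-1/2}(b_\alpha^2+\lambda b_\beta^2)^{-1}d\lambda=\pi/(b_\alpha b_\beta)$. Part (iii) follows from $b_\alpha^2+\lambda b_\beta^2\ge2\sqrt\lambda\,b_\alpha b_\beta$.

(iv) Set $a'=\int_0^\infty Be^{-rB^2}\,a\,Be^{-\lambda rB^2}dr$. For every vector $\phi$ and every $\lambda>0$,
\begin{align*}
\int_0^\infty\|Be^{-\lambda rB^2}\phi\|^2dr\le\frac{\|\phi\|^2}{2\lambda}.
\end{align*}
The Schwarz inequality then gives $\|a'\|\le\|a\|/(2\sqrt\lambda)$. The matrix element of $aB-Ba'$ vanishes if $b_\beta=0$, and otherwise equals
\begin{align*}
a_{\alpha\beta}\,b_\beta\,\frac{\lambda b_\beta^2}{b_\alpha^2+\lambda b_\beta^2}.
\end{align*}
The fraction lies in $[0,1]$, so $\|aB-Ba'\|_2^2\le T_\lambda(B;a)$. $\Box$

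\section{Proof of Lemma \ref{LL}}\label{AppLL}

(i) Let $r=|x-x'|$ and let $\vartheta$ be the angle between $x$ and $x'$, so that $\sin^2(\vartheta/2)=r^2/(2n)$. Wigner's formula for the diagonal elements of the rotation matrices reads
\begin{align}
|\la x|x'\ra|=\bigg|\sum_{i=0}^\kappa(-1)^i\binom\kappa i\binom{2S-\kappa}i\Big(\frac{r^2}{2n}\Big)^i\Big(1-\frac{r^2}{2n}\Big)^{S-i}\bigg|.
\end{align}
Since $\binom{2S-\kappa}i\le n^i$ and $S-\kappa\ge n/4$, this is at most $(1+r^2/2)^\kappa e^{-r^2/8}\le Ce^{-r^2/16}$.

For $r\le1$, the term $i=0$ is at least $1-r^2/2$, and the moduli of the other terms sum to at most $Cr^2$. Hence
\begin{align*}
\|P_x-P_{x'}\|_1=2(1-|\la x|x'\ra|^2)^{1/2}\le Cr.
\end{align*}
For $r>1$ this bound is trivial.

(ii) Comparison of areas shows that at most $(2r+1)^2$ points of the net lie within distance $r$ of a given $x\in\Sigma$. Together with (\ref{Radial}), this gives
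\begin{align}
\sum_je^{-\tau|x_j-x|^2}\le\frac C\tau\quad(0<\tau\le1),\qquad\int e^{-\tau|x'-x|^2}dx'\le\frac1{2\tau}\quad(\tau>0).\label{Sums}
\end{align}
We have $\|\gamma\|\le\|\sum_jP_{x_j}\|$, which is the norm of the Gram matrix of the vectors $|x_j\ra$. Its absolute row sums are bounded by (i) and (\ref{Sums}). Thus $\|\gamma\|\le C$.

For $\tau\ge1$, we use $M_y\le Cm_y$. By (\ref{Sums}),
\begin{align*}
\int M_y^2\,dz\le C\tau^{-3/2}\iint e^{-\tau|x-x'|^2}dx\,dx'\le Cn\tau^{-5/2}.
\end{align*}

For $\tau\le1$, we use
\begin{align*}
\|[P_x,\widehat{g_y}]\|_1\le2\big\|(\widehat{g_y}-g_y(x))|x\ra\big\|\le2\int|g_y(x')-g_y(x)|\,|\la x'|x\ra|\,dx'.
\end{align*}
The function $h=\sqrt{g_y}$ has Lipschitz constant at most $\sqrt\tau$, so
\begin{align*}
|g_y(x')-g_y(x)|\le\sqrt\tau\,|x-x'|\,(h(x)+h(x')).
\end{align*}
Summing over the net and using (i) and (\ref{Sums}), we get
\begin{align*}
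M_y\le C\sqrt\tau\Big(\sum_jh(x_j)+\int h\,dx\Big).
\end{align*}
Since $\int h(x)h(x')\,dz=(\pi/2\tau)^{3/2}e^{-\tau|x-x'|^2/2}$, another use of (\ref{Sums}) gives $\int M_y^2\,dz\le Cn\tau^{-3/2}$. Altogether,
\begin{align*}
\int_YM_y^2\,d\mu\le Cn\Big(\int_0^1\tau^{-1/2}d\tau+\int_1^\infty\tau^{-3/2}d\tau\Big)\le Cn.
\end{align*}

(iii) For $\tau_0\ge4$, the sets
\begin{align*}
Y_j=\big\{(\tau,z)\,\big|\,\tau_0\le\tau\le2\tau_0,\ |z-x_j|<\tau_0^{-1/2}\big\}
\end{align*}
are disjoint. Let $y\in Y_j$. If $|x-x_j|\le\tau_0^{-1/2}$, then $g_y(x)\ge e^{-16}$, and so $m_y\ge e^{-16}/(2\tau_0)$. For all $x$, we have $g_y(x)\le e^4e^{-\tau_0|x-x_j|^2}$. By (i) and (\ref{Radial}),
\begin{align*}
\|m_y^{-1}\widehat{g_y}-P_{x_j}\|_1\le\frac C{m_y}\int|x-x_j|\,g_y(x)\,dx\le C\tau_0^{-1/2}.
\end{align*}
Choose $\tau_0$ so large that the right side is at most $\delta$. Finally, $\mu(Y_j)$ has a positive lower bound depending only on $\tau_0$ and $d_0$. With the lower bound on $m_y$, this gives $c(\delta)$. $\Box$

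\end{document}
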